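\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bP}{\mathbf{P}^*}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Wr}{Wr}

\title{Robust Estimation in Subtractive Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We observe $n$ independent points of $\R^d$ and model their density by a linear combination of $k$ Gaussians with coefficients of either sign, or by the square of such a combination. We construct a robust estimator whose squared Hellinger risk is of order $kd^2/n$ up to logarithmic factors, and we prove that this order is optimal. Nothing is assumed about the means, the covariances, their separation or the size of the coefficients. The bound previously available in this generality was of order $k^4d^4/n$. We also treat positive semidefinite models and the selection of $k$. The proofs rest on an approximation of any sum of $k$ Gaussians, with small relative error, by a class whose VC-index is nearly the number of parameters. The same method shows that Gaussian networks with unrestricted weights generalize from a number of examples that is nearly linear in their number of parameters, under every input distribution on the unit ball whose density is at most exponentially large.
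\end{abstract}

\section{Introduction}

The components of an ordinary mixture can only add mass, so many of them are needed to describe a density with a hole or a deep valley. Subtractive mixture models allow components to cancel. They consist of densities of the form
\begin{equation}\label{eq:model}
p=\Big|\sum_{j=1}^k a_j\phi_j\Big|^s,\qquad
\phi_j(x)=\exp\Big(-\tfrac12(x-\mu_j)^T\Sigma_j^{-1}(x-\mu_j)\Big),
\end{equation}
where the coefficients $a_j$ are real numbers or, more generally, vectors of $\R^r$. The case $s=r=1$ contains the signed mixtures of Zhang \& Zhang \cite{ZZ}, Rabusseau \& Denis \cite{RD} and Robert \& Stoehr \cite{RS}. The case $s=2$, $r=1$ gives the squared mixtures of Loconte \emph{et al.}\ \cite{Loc}. The case $s=2$ with general $r$ contains the positive semidefinite (PSD) models of Marteau-Ferey \emph{et al.}\ \cite{MBR} and Rudi \& Ciliberto \cite{RC}. This literature deals with expressiveness, simulation, and estimation under structural or norm constraints. To our knowledge, the number of observations needed to estimate an arbitrary density of the form (\ref{eq:model}) has remained unknown for $d\ge2$.

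For positive weights the answer is known. Ashtiani \emph{et al.}\ \cite{Ash} proved that $kd^2/\eps^2$ observations are necessary and sufficient, up to logarithms, to reach accuracy $\eps$ in total variation. Lecestre \cite{Lec} showed that the uniform entropies of VC-subgraph classes essentially add up under mixing. Together with the $\rho$-estimators of Baraud \& Birg\'e \cite{BB}, this gives the same order in Hellinger distance. Sharper rates are available for fixed $k$ and bounded parameters \cite{DWYZ,Bui}, and Compton \& Li \cite{CL} recently gave a fast estimator on the line. The arguments that handle unrestricted parameters in dimension $d$ depend on positivity. The compression scheme of \cite{Ash} encodes each component by observations drawn from it, and a subtractive mixture has no such observations. The entropy bound of \cite{Lec} uses the fact that a small relative change of one component causes a small relative change of the sum, which fails when terms cancel. The cancellation can be arbitrarily strong even for $k=2$ and $d=1$: the density proportional to $e^{-x^2/2}-e^{-(1+\eta)x^2/2}$ has coefficients of order $1/\eta$.

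One general tool is insensitive to signs, namely the VC bound of Karpinski \& Macintyre \cite{KM}; see also \cite[Theorem 8.14]{AB}. It is of order $W^2k^2$ for a sum of $k$ exponentials with $W$ parameters, whereas the lower bound of Schmitt \cite{Sch} is of order $W\log k$. For (\ref{eq:model}) with $r=1$ it gives a squared Hellinger risk of order $k^4d^4\log(n)/n$.

Our main result replaces $k^4d^4$ by $kd^2$, up to a logarithm. We prove an exponential deviation inequality for the Hellinger loss, which remains valid when the model is misspecified, and a lower bound of order $kd^2/n$. This determines the minimax rate for signed and for squared Gaussian mixtures up to logarithmic factors. It is the same as for ordinary mixtures. For PSD models of rank $r$, the upper bound has $k(d^2+r)$ in place of $kd^2$. Neither $k$ nor $r$ has to be known.

We also consider classification by the sign of a sum of $k$ Gaussians, that is, by a radial basis function network with unrestricted weights. If the inputs lie in the unit ball and have a density bounded by $e^T$, we prove uniform convergence with a complexity of order $W\log(kd(T+\log n))$ in place of $W^2k^2$. We do not determine the distribution-free VC dimension of these networks.

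Both results come from the same construction. We group the Gaussians into clusters whose diameters are much smaller than their mutual distances. Inside a cluster the cancellation is unlimited, but a Taylor expansion of polynomial degree reproduces the sum with small \emph{relative} error. Between clusters, the cancellation is at most exponential in a polynomial of $k$ and $d$. This loss is harmless, because the degree is logarithmic in the required precision and the VC-index is logarithmic in the degree.

Several ingredients are classical. Our estimate between clusters is in the spirit of the Tur\'an--Nazarov inequality \cite{Naz}, which concerns linear exponents. We prove it with Wronskians and the Frobenius factorization of a differential operator, a method used to count zeros in \cite{VP,NY,KPT,BKLNZ}. Hierarchical clustering of Gaussian components appears in Moitra \& Valiant \cite{MV}. Learning through piecewise polynomial approximation is due to Chan \emph{et al.}\ \cite{CDSS}. We avoid its exponential cost in $d$ by keeping the Taylor coefficients as polynomials in $O(kd^2)$ parameters, and by counting sign patterns as in \cite{GJ,BMM}.

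Section \ref{sec:frame} sets up the framework. Section \ref{sec:single} constructs the estimator on one model, states the upper and lower bounds, and gives the application to networks. Section \ref{sec:select} deals with model selection. All the proofs are in the appendix, whose last section contains those of the lemmas.

\section{The statistical framework}\label{sec:frame}

The observations $X_1,\dots,X_n$ are independent, with arbitrary distributions $P_1^*,\dots,P_n^*$ on $\R^d$ and joint distribution $\bP$. We identify a Lebesgue density with the distribution that it defines. The Hellinger distance is given by $h^2(P,Q)=\frac12\int(\sqrt{dP}-\sqrt{dQ})^2$. For a distribution $Q$ and a set of distributions $\cQ$ we put
\[
\bh^2(\bP,Q)=\sum_{i=1}^n h^2(P_i^*,Q),\qquad \bh^2(\bP,\cQ)=\inf_{Q\in\cQ}\bh^2(\bP,Q).
\]
For integers $1\le r\le k$ and $s\in[1,2]$, the \emph{subtractive model} $\cS(k,r,s)$ is the set of all probability densities of the form (\ref{eq:model}) with $a_j\in\R^r$, $\mu_j\in\R^d$ and $\Sigma_j$ positive definite. Thus $\cS(k,1,1)$ contains every density that is a real linear combination of $k$ Gaussians. Likewise, $\cS(k,r,2)$ consists of the densities $\sum_{i,j}A_{ij}\phi_i\phi_j$ with $A$ positive semidefinite of rank at most $r$. We measure the complexity of the model by
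\begin{equation}\label{eq:V}
V(k,r)=k(d^2+r)\log\big(2kd\log(en)\big).
\end{equation}

A class of functions is VC-subgraph with index at most $V$ if the sets $\{(x,t):t<f(x)\}$ shatter no set of $V$ or more points. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_s$ for the norm of $L_s(\R^d)$, and $\B_a$ for the closed ball of radius $a$ centered at the origin. A \emph{quadratic} is a real polynomial of degree at most 2. The letters $c$ and $C$ denote positive universal constants that may change from line to line, while $C_0$, $C_1$ and $\delta_0$ are fixed universal constants.

\section{Estimation on a single subtractive model}\label{sec:single}

\subsection{Construction of the estimator}

An \emph{atom of order} $N\ge1$ is a function on $\R^d$ of the form
\begin{equation}\label{eq:atom}
\gamma(x)=\one\{w^TSw\le1\}\sum_{l+2i\le N}\frac{\langle\alpha,w\rangle^l\,(w^TBw)^i}{l!\,i!},\qquad w=x-\mu,
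\end{equation}
where $\mu,\alpha\in\R^d$ and $B,S$ are symmetric matrices. The sum is the Taylor polynomial of degree $N$ of $\exp(\langle\alpha,w\rangle+w^TBw)$. The following approximation result is the core of the paper.

\begin{proposition}\label{prop:approx}
Let $\eps\in(0,1)$ and $N\ge(2kd)^{C_0}+20\log(1/\eps)$. For any Gaussians $\phi_1,\dots,\phi_k$ on $\R^d$, there are atoms $\gamma_1,\dots,\gamma_k$ of order $N$ and numbers $c_1,\dots,c_k>0$ such that, for all $a\in\R^k$ and $s\in[1,2]$,
\[
\Big\|\sum_{j=1}^k a_j\phi_j-\sum_{j=1}^k a_jc_j\gamma_j\Big\|_s\le\eps\,\Big\|\sum_{j=1}^k a_j\phi_j\Big\|_s .
\]
\end{proposition}

The right-hand side involves the norm of the sum, which can be arbitrarily smaller than the norms of its terms. Let $\cT_N(k,r,s)$ be the set of probability densities $|\sum_{j\le k}b_j\gamma_j|^s$, where $b_j\in\R^r$ and the $\gamma_j$ are atoms of order $N$.

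\begin{proposition}\label{prop:vc}
The class $\cT_N(k,r,s)$ is VC-subgraph with index at most $Ck(d^2+r)\log(2kN)$.
\end{proposition}

We take $N=\lceil(2kd)^{C_0}+20\log(6rn)\rceil$. Since $L_1(\R^d)$ is separable, we can fix a countable subset $\cT=\cT(k,r,s)$ of $\cT_N(k,r,s)$ that is dense for $h$. Following \cite{BB}, we set $\psi(u)=(u-1)/(u+1)$ and
\[
\Upsilon(q)=\sup_{q'\in\cT}\sum_{i=1}^n\psi\Big(\sqrt{q'(X_i)/q(X_i)}\Big),\qquad q\in\cT,
\]
with $0/0=1$ and $\psi(+\infty)=1$. The $\rho$-estimator $\widetilde P$ is the first element of $\cT$, in a fixed enumeration, that satisfies $\Upsilon(\widetilde P)<\inf_{\cT}\Upsilon+1$. We then return to the model $\cS=\cS(k,r,s)$. Our estimator $\widehat P$ is the first element of a fixed dense sequence in $\cS$ that satisfies
\begin{equation}\label{eq:proj}
h(\widetilde P,\widehat P)\le h(\widetilde P,\cS)+n^{-1/2}.
\end{equation}
We make no claim about the computational cost of this procedure.

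\subsection{The performance of the estimator}

\begin{theorem}\label{th:main}
Let $1\le r\le k$ and $s\in[1,2]$. For every $\bP$ and $\xi>0$, the estimator $\widehat P\in\cS(k,r,s)$ satisfies
\begin{equation}\label{eq:main}
\bh^2(\bP,\widehat P)\le C\Big[\bh^2\big(\bP,\cS(k,r,s)\big)+V(k,r)\log(en)+\xi\Big]
\end{equation}
with probability at least $1-e^{-\xi}$.
\end{theorem}

Suppose for instance that the data are i.i.d.\ with distribution $(1-\eta)\overline P+\eta Q$, where $\overline P\in\cS(k,r,s)$ and $Q$ is arbitrary. The squared Hellinger distance from this distribution to $\overline P$ is at most $\eta$. Integrating (\ref{eq:main}) therefore gives
\[
\mathbb E\,h^2(\overline P,\widehat P)\le C\Big[\eta+\frac{k(d^2+r)\log(2kd\log(en))\log(en)}{n}\Big].
\]
The total variation distance is at most $\sqrt2\,h$. Hence, up to logarithms, $kd^2/\eps^2$ observations suffice to estimate a signed or squared mixture within $\eps$ in either distance. The next result shows that the power of each of $k$, $d$ and $n$ is optimal.

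\begin{theorem}\label{th:lower}
Let $1\le r\le k$ and $s\in[1,2]$. Every estimator $\check P$ based on $n$ i.i.d.\ observations satisfies
\[
\sup_{P\in\cS(k,r,s)}\mathbb E_P\,h^2(P,\check P)\ge c\min\Big\{\frac{kd^2}{n},1\Big\}.
\]
\end{theorem}

The two bounds agree up to logarithms whenever $r\le d^2$. For larger ranks, $kr$ is the order of the number of free parameters of the matrix $A$, but we do not prove a lower bound for this term.

\subsection{Mixtures with other emission models}

Subtractive components can be mixed with components of another kind, for example heavy-tailed ones. The following result combines our approximation with the theorem of Lecestre \cite{Lec}.

\begin{theorem}\label{th:mix}
For $i=1,\dots,m$, let $\cF_i$ be either a model $\cS(k_i,r_i,s_i)$, in which case $V_i=V(k_i,r_i)$, or a VC-subgraph class of densities with index at most $V_i$. Let $\cQ$ be the set of convex combinations $\sum_iw_if_i$ with $f_i\in\cF_i$. There is an estimator $\widehat P$ such that, for every $\bP$ and $\xi>0$, with probability at least $1-e^{-\xi}$,
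\[
\bh^2(\bP,\widehat P)\le C\Big[\bh^2(\bP,\cQ)+(V_1+\dots+V_m)\log(emn)+\xi\Big].
\]
\end{theorem}

Negative weights cannot be allowed for general VC-subgraph classes, so Theorem \ref{th:main} has to use more about Gaussians than their VC-index.

\begin{example}\upshape
Let $(p_i)_{i\ge1}$ be a sequence that is dense in the set of all densities on $[0,1]$, and let $f_0$ be the uniform density on $[2,3]$. Put $f_i=2^{-i}f_0+\sum_{j=1}^i2^{-j}p_j$. This sequence of densities is nondecreasing on $[0,1]$ and nonincreasing elsewhere, so its subgraphs shatter no three points. However, $p_i=f_0+2^i(f_i-f_{i-1})$. The signed mixtures with three components therefore approximate every density on $[0,1]$, and no estimator is uniformly consistent over them.
\end{example}

\subsection{Application to classification with Gaussian networks}

Let $\cV$ be a $D$-dimensional linear space of quadratics on $\R^d$ that contains the constants, and let
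\[
\mathcal N_k=\Big\{\sum_{j=1}^ka_je^{Q_j}:\ a_j\in\R,\ Q_j\in\cV\Big\}.
\]
The number of parameters is of order $kD$. The span of $1,x_1,\dots,x_d,|x|^2$ gives radial basis function networks with free centers and widths. The space of all quadratics gives arbitrary covariances, and hence the Bayes classifiers between two Gaussian mixtures. Given i.i.d.\ pairs $(X_i,Y_i)$ in $\B_1\times\{0,1\}$, let $L(f)$ be the probability that $\one\{f(X_1)>0\}\ne Y_1$ and let $L_n(f)$ be the corresponding empirical frequency.

\begin{theorem}\label{th:net}
Assume that $X_1$ has a density bounded by $e^T$, where $T\ge1$. For every $\xi>0$, on an event of probability at least $1-e^{-\xi}$,
\[
\sup_{f\in\mathcal N_k}|L_n(f)-L(f)|\le C\sqrt{\frac{kD\log\big(2kd(T+\log n)\big)+\xi}{n}} .
\]
\end{theorem}

The bound of \cite{KM} has $k^4D^2$ in the numerator. Ours stays of order $kD\log(2kd\log(en))$ as long as $T$ is polynomial in $k$ and $d$. This covers arbitrary inputs in $\B_{1/2}$ perturbed by uniform noise of exponentially small amplitude. Taking the labels to be independent fair coins, we also see that a sample of size $n\ge CkD\log(2kdT)$ is shattered with probability at most $e^{-cn}$. The closest earlier result that we know is due to Bartlett \& Williamson \cite{BW}. It concerns integer inputs and is linear in their number of bits, whereas Theorem \ref{th:net} is logarithmic in $T$.

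\section{Model selection}\label{sec:select}

The number of components, the rank, and the choice between signed and squared mixtures can all be left to the data. We use the penalized $\rho$-estimator of \cite{BB} on the union of the sets $\cT(k,r,s)$, for $1\le r\le k$ and $s\in\{1,2\}$. The penalty of $\cT(k,r,s)$ is of order $V(k,r)\log(en)$.

\begin{theorem}\label{th:select}
For every $\bP$ and $\xi>0$, this estimator $\widehat P$ satisfies, with probability at least $1-e^{-\xi}$,
\[
\bh^2(\bP,\widehat P)\le C\inf_{1\le r\le k,\ s\in\{1,2\}}\Big[\bh^2\big(\bP,\cS(k,r,s)\big)+V(k,r)\log(en)+\xi\Big].
\]
\end{theorem}

Ordinary Gaussian mixtures belong to $\cS(k,1,1)$. Thus searching among subtractive models costs at most logarithmic factors, in the minimax sense, when subtraction is of no use. When it shortens the representation of the density, the risk bound decreases in proportion.

\appendix

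\section{Main results}

We use two results on $\rho$-estimators. Each holds for every $\bP$ and $\xi>0$, with probability at least $1-e^{-\xi}$.

The first is Theorem 2 of \cite{BB}, combined with Proposition 7 of the same paper. Let $(\cQ_m)$ be an at most countable collection of countable VC-subgraph classes of densities, with indices at most $V_m$. Let $L_m\ge0$ satisfy $\sum_me^{-L_m}\le1$. The $\rho$-estimator with suitable penalties of order $V_m\log(en)+L_m$ satisfies
\begin{equation}\label{eq:BB}
\bh^2(\bP,\widetilde P)\le C\inf_m\big[\bh^2(\bP,\cQ_m)+V_m\log(en)+L_m+\xi\big].
\end{equation}
For a single class no penalty is needed.

The second is Theorem 1 of \cite{Lec}. Let $\cQ$ be the set of convex combinations of $m$ Lebesgue densities, taken respectively in $m$ VC-subgraph classes whose indices have sum at most $\overline V$. There is an estimator such that
\begin{equation}\label{eq:Lec}
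\bh^2(\bP,\widetilde P)\le C\big[\bh^2(\bP,\cQ)+\overline V\log(emn)+\xi\big].
\end{equation}

\subsection*{Proof of Proposition \ref{prop:vc}}

\begin{lemma}\label{lem:count}
Let $(A_\theta)_{\theta\in\R^W}$ be a family of sets. Assume that for each point $x$ there are $M\ge1$ polynomials in $\theta$ with the following property: on each set where their signs are constant, whether $x\in A_\theta$ is determined by the sign of one further polynomial. If all these polynomials have degree at most $E\ge1$, then the family has VC dimension at most $CW\log(2ME)$.
\end{lemma}

A function $|\sum_jb_j\gamma_j|^s$ is described by $W=k(d^2+3d+r)$ parameters. Fix a point $(x,t)$. If $t<0$, it lies in every subgraph. Otherwise, the indicators in (\ref{eq:atom}) are determined by the signs of $k$ polynomials of degree 3 in the parameters. Once these signs are fixed, the point lies in the subgraph if and only if $|\sum_jb_j\gamma_j(x)|^2-t^{2/s}>0$. This is a polynomial inequality of degree at most $4N+2$, so Lemma \ref{lem:count} applies. \qed

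\subsection*{Proof of Theorems \ref{th:main}, \ref{th:mix} and \ref{th:select}}

Let $p=|f|^s\in\cS(k,r,s)$, with $f=\sum_ja_j\phi_j$. We apply Proposition \ref{prop:approx}, with $\eps=1/(6rn)$, to each of the $r$ coordinates of $f$. The atoms are the same for all of them. We obtain $\tilde f=\sum_ja_jc_j\gamma_j$ such that $u=|f|$ and $v=|\tilde f|$ satisfy $\|u\|_s=1$ and $\|u-v\|_s\le1/(6n)$. By H\"older's inequality,
\[
\|u^s-v^s\|_1\le s\,\|u-v\|_s\,\|u+v\|_s^{s-1}\le1/n .
\]
The density $\tilde p=v^s/\int v^s$ belongs to $\cT_N(k,r,s)$ and
\begin{equation}\label{eq:close}
h^2(p,\tilde p)\le\tfrac12\|p-\tilde p\|_1\le1/n .
\end{equation}
It follows that $\bh^2(\bP,\cT(k,r,s))\le2\bh^2(\bP,\cS(k,r,s))+2$. By Proposition \ref{prop:vc} and the choice of $N$, the index of $\cT_N(k,r,s)$ is at most $CV(k,r)$.

Inequality (\ref{eq:BB}) for a single class now proves (\ref{eq:main}) for $\widetilde P$. For any $\overline P\in\cS(k,r,s)$, inequality (\ref{eq:proj}) gives
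\[
\bh(\bP,\widehat P)\le\bh(\bP,\widetilde P)+\sqrt n\,h(\widetilde P,\overline P)+1\le2\bh(\bP,\widetilde P)+\bh(\bP,\overline P)+1,
\]
and Theorem \ref{th:main} follows. Theorem \ref{th:select} follows from (\ref{eq:BB}) with the weights $L_{(k,r,s)}=k+r+1\le CV(k,r)$.

For Theorem \ref{th:mix}, replace each subtractive model $\cF_i$ by the corresponding class $\cT_N$. By (\ref{eq:close}) and the joint convexity of $h^2$, each element of $\cQ$ is within squared distance $1/n$ of a mixture of the new classes. We conclude with (\ref{eq:Lec}). \qed

\subsection*{Proof of Theorem \ref{th:lower}}

As in \cite{Ash}, we perturb the covariances of well separated components. Let $E_1,\dots,E_D$, where $D=d(d+1)/2$, be an orthonormal basis of the symmetric matrices for the Frobenius norm $\|\cdot\|_F$. Let $\lambda^2=c_*\min\{k/n,1/D\}$ with $c_*\le1/4$. For $\omega\in\{-1,1\}^{k\times D}$, let $g_{j,\omega}$ be the normal density with mean $(jL,0,\dots,0)$ and precision matrix $I+\lambda\sum_i\omega_{ji}E_i$. These matrices lie in the set $\{A:\|A-I\|_F\le1/2\}$, on which the Hessian of $-\log\det$ has eigenvalues in $[4/9,4]$.

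For two normal distributions with the same mean and precision matrices $A,A'$ in this set,
\[
-\log(1-h^2)=\tfrac12\log\det\tfrac{A+A'}2-\tfrac14\log\det A-\tfrac14\log\det A' .
\]
Hence $h^2$ lies between two universal multiples of $\|A-A'\|_F^2$.

Let $p_\omega\in\cS(k,r,s)$ be proportional to $(\sum_jg_{j,\omega}^{1/s})^s$. As $L\to\infty$, the functions $g_{j,\omega}^{1/s}$ concentrate in $L_s$ on disjoint balls. Therefore $h^2(p_\omega,p_{\omega'})$ tends to $k^{-1}\sum_jh^2(g_{j,\omega},g_{j,\omega'})$. For $L$ large enough and all $\omega,\omega'$, we get
\[
c\lambda^2H(\omega,\omega')/k\le h^2(p_\omega,p_{\omega'})\le C\lambda^2H(\omega,\omega')/k,
\]
where $H$ is the Hamming distance. If $c_*$ is small enough, then $nh^2(p_\omega,p_{\omega'})\le1/4$ whenever $H(\omega,\omega')=1$. Assouad's lemma \cite[Theorem 2.12]{Tsy} then shows that every estimator $\check\omega$ satisfies $\max_\omega\mathbb E_\omega H(\check\omega,\omega)\ge ckD$. Take for $\check\omega$ a minimizer of $h(\check P,p_{\check\omega})$, so that $h(p_{\check\omega},p_\omega)\le2h(\check P,p_\omega)$. The maximal risk of $\check P$ is thus at least $c\lambda^2D$. \qed

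\section{Sums of exponentials on a line}

From now on we assume $k\ge2$. This is no restriction, since a term can be repeated with a zero coefficient. For an entire function $G$ we write $M_G(t)=\max_{|z|\le t}|G(z)|$. We denote by $\Wr$ the Wronskian determinant, which is not identically zero for linearly independent entire functions. The next result says that terms with large exponents cannot conceal a group of terms with small exponents.

\begin{proposition}\label{prop:line}
There is a universal constant $C_1$ for which the following holds with $\beta=k^{C_1}$ and $\Lambda=e^\beta$. Let $F=\sum_ja_je^{Q_j}$ be a sum of at most $k$ terms, where the $a_j$ are real and the $Q_j$ are quadratics in one variable. Let $J$ be a set of indices such that
\[
M_{Q_j'}(1)\le1\quad\text{for }j\in J,\qquad M_{Q_j'}(1)\ge\Lambda\quad\text{for }j\notin J .
\]
Then $g=\sum_{j\in J}a_je^{Q_j}$ satisfies
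\[
M_g(1)\le\tau^{-\beta}\int_\tau^{2\tau}|F(t)|\,dt\qquad\text{for all }\tau\in(0,1/4].
\]
\end{proposition}

The set $J$ may contain all the indices, in which case $F=g$. The proof uses two lemmas.

\begin{lemma}\label{lem:double}
Let $m\ge2$ and let $G=\sum_jP_je^{Q_j}$ be a sum of at most $m$ terms. Assume that the $P_j$ are real polynomials of degree at most $m$, and that the $Q_j$ are quadratics with $M_{Q_j'}(1)\le\omega$. Then
\[
M_G(2)\le e^{C(m^5+\omega)}M_G(1).
\]
Moreover, $G$ vanishes identically or has at most $3m^4$ real zeros.
\end{lemma}

\begin{lemma}\label{lem:real}
Let $G\not\equiv0$ be entire and real on $\R$, with $M_G(2)\le e^\nu M_G(1)$ for some $\nu\ge1$. For every $\tau\in(0,1/4]$, there is an interval $I\subset[\tau,2\tau]$ of length at least $\tau^{C\nu}$ on which $|G|\ge\tau^{C\nu}M_G(2)$.
\end{lemma}

\subsection*{Proof of Proposition \ref{prop:line}}

We may assume $g\not\equiv0$. By Lemma \ref{lem:double}, $M_g(2)\le e^{\nu_0}M_g(1)$ with $\nu_0=Ck^5$. We merge the terms outside $J$ whose exponents differ by a constant, and we label the remaining exponentials outside $J$ as $u_l=e^{Q_l}$, $1\le l\le m$, where $0\le m<k$. The functions $1,u_1,\dots,u_m$ are linearly independent, because their exponents have nonconstant differences. Hence
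\[
\Wr(u_1,\dots,u_l)=A_le^{Q_1+\dots+Q_l},\qquad \Wr(u_1,\dots,u_l,1)=B_le^{Q_1+\dots+Q_l},
\]
where $A_l$ and $B_l$ are nonzero polynomials of degree at most $k^2$, and $B_0=1$.

\medskip\noindent\emph{Step 1: an operator that removes the large exponents.} Put
\[
E_lv=\Wr(u_1,\dots,u_l,v)/\Wr(u_1,\dots,u_l,1),\qquad E_0v=v .
\]
This is the unique linear differential operator of order at most $l$, with meromorphic coefficients, that annihilates $u_1,\dots,u_l$ and fixes $1$. We have $E_{l-1}u_l=(A_l/B_{l-1})e^{Q_l}$, whose logarithmic derivative is
\[
h_l=Q_l'+A_l'/A_l-B_{l-1}'/B_{l-1}.
\]
It is not identically zero, as its behavior at infinity shows. The uniqueness of $E_l$ gives
\begin{equation}\label{eq:rec}
E_lv=E_{l-1}v-(E_{l-1}v)'/h_l .
\end{equation}

The polynomials $A_l,B_l,Q_l'$, for $l\le m$, have at most $3k^3$ zeros in total. Let $\eta=1/(30k^3)$. Since $3k^3\cdot4\eta<1/2$, there is $\varrho\in[1,3/2]$ such that the circle $\Gamma=\{|z|=\varrho\}$ is at distance at least $2\eta$ from these zeros. Consider the annuli
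\[
U_l=\big\{z:\ \big||z|-\varrho\big|\le\eta(1-l/k)\big\},\qquad0\le l\le m .
\]
We claim that $|Q_l'|\ge\Lambda\eta/4$ on $U_0$. This is clear if $Q_l'$ is constant. Otherwise $Q_l'(z)=b(z-z_0)$, and the claim follows from $\Lambda\le|b|(3+|z-z_0|)$ and $|z-z_0|\ge\eta$. If $C_1$ is large enough, we obtain
\[
|h_l|\ge\Lambda\eta/4-2k^2/\eta\ge\Lambda\eta/8\qquad\text{on }U_0 .
\]
By (\ref{eq:rec}) and Cauchy's estimate, every entire function $v$ satisfies
\[
\sup_{U_l}|E_lv-E_{l-1}v|\le\theta\sup_{U_{l-1}}|E_{l-1}v|,\qquad\theta=\frac{8k}{\Lambda\eta^2}.
\]
Summing over $l$, and again taking $C_1$ large enough, we get
\begin{equation}\label{eq:near}
\sup_\Gamma|E_mv-v|\le\big((1+\theta)^k-1\big)M_v(2)\le\tfrac12e^{-\nu_0}M_v(2).
\end{equation}

\medskip\noindent\emph{Step 2: clearing the denominator.} Let $p_0=B_m/\max_\Gamma|B_m|$. Expanding the Wronskian along its last column shows that
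\[
\mathcal Lv:=p_0E_mv=\sum_{i=0}^mp_iv^{(i)},
\]
where the $p_i$ are real polynomials of degree at most $k^2$. For $z\in\Gamma$, apply (\ref{eq:near}) to $v(w)=(w-z)^i/i!$. This gives $|p_i(z)|\le2\cdot4^i/i!\le22$. By the maximum principle,
\begin{equation}\label{eq:pi}
M_{p_i}(1)\le22,\qquad0\le i\le m .
\end{equation}
If $z_0$ is a zero of $p_0$ and $z,z'\in\Gamma$, then $|z'-z_0|\le(1+3/\eta)|z-z_0|$. Hence $\min_\Gamma|p_0|\ge(1+3/\eta)^{-k^2}$.

Let $G=\mathcal LF=\mathcal Lg$. We apply (\ref{eq:near}) to $v=g$ at a point of $\Gamma$ where $|g|=M_g(\varrho)$. Since $M_g(2)\le e^{\nu_0}M_g(\varrho)$, we find
\begin{equation}\label{eq:Gg}
M_G(2)\ge\tfrac12(1+3/\eta)^{-k^2}M_g(\varrho)\ge e^{-Ck^3}M_g(1).
\end{equation}

\medskip\noindent\emph{Step 3: back to the real line.} The function $G$ has the form $\sum_{j\in J}P_je^{Q_j}$ with $\deg P_j\le2k^2$. By Lemma \ref{lem:double}, it satisfies the hypothesis of Lemma \ref{lem:real} with $\nu=Ck^{10}$. Let $I=[t_0,t_0+\ell]$ be the resulting interval, on which $G$ has constant sign, and put
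\[
\chi(t)=\ell^{-2k}(t-t_0)^k(t_0+\ell-t)^k .
\]
Then $\int_I\chi\ge12^{-k}\ell$. A disc of radius $\ell$ centered on $I$ is contained in the unit disc, and $|\chi|\le4^k$ on it. By (\ref{eq:pi}) and Cauchy's estimate, $|(p_i\chi)^{(i)}|\le22\,k!\,4^k\ell^{-k}$ on $I$. We integrate by parts; there are no boundary terms, because $\chi$ vanishes to order $k$ at both ends. This yields
\[
12^{-k}\ell\,\tau^{C\nu}M_G(2)\le\Big|\int_I\chi\,\mathcal LF\Big|
=\Big|\int_IF\sum_{i=0}^m(-1)^i(p_i\chi)^{(i)}\Big|\le22k\,k!\,4^k\ell^{-k}\int_\tau^{2\tau}|F| .
\]
Since $\ell\ge\tau^{C\nu}$ and $\tau\le1/4$, this inequality and (\ref{eq:Gg}) give $M_g(1)\le\tau^{-Ck^{11}}\int_\tau^{2\tau}|F|$. The constant $C$ does not depend on $C_1$, so it remains to choose $C_1$ with $k^{C_1}\ge Ck^{11}$. \qed

\section{Approximation of sums of Gaussians}

For a quadratic $q$ on $\R^d$ we define
\[
[q]=|\nabla q(0)|+\|\nabla^2q\|^{1/2}.
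\]
This quantity is subadditive and even in $q$, and it is invariant under rotations. Because of the square root, it is multiplied by $t$ when $q$ is replaced by $q(t\,\cdot)$ with $t>0$. With $\Lambda$ as in Proposition \ref{prop:line}, we put
\[
\kappa=\frac1{256k^2d},\qquad K=\frac{8\Lambda}{\kappa^2}.
\]
Let $\delta_0\le1/8$ be a small universal constant, to be fixed below. The $k^2$ intervals $(\delta_0K^{-i},\delta_0K^{1-i}]$, $1\le i\le k^2$, are disjoint. Given fewer than $k^2$ numbers, we can therefore find a \emph{gap}, that is, a number $\delta\in[\delta_0K^{-k^2},\delta_0]$ such that none of them lies in $(\delta,K\delta]$. We always write $R=1/(2\delta)$, so that
\begin{equation}\label{eq:R}
R\ge4,\qquad\log R\le(kd)^C .
\end{equation}

\begin{lemma}\label{lem:dir}
Let $\delta\le1/8$ and let $q_1,\dots,q_k$ be quadratics on $\R^d$. For $y\in\B_2$ and a unit vector $v$, put $Q_j(z)=q_j(y+Rzv)$.
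\begin{itemize}
\item[(i)] If $[q_j]\le\delta$, then $M_{Q_j'}(1)\le1$ for all such $y$ and $v$.
\item[(ii)] There is a unit vector $v$ such that $M_{Q_j'}(1)\ge\Lambda$ for all $y\in\B_2$ and all $j$ with $[q_j]>K\delta$.
\end{itemize}
\end{lemma}

Each Gaussian $\phi_i$ has its own standardized coordinates. We set
\[
[q]_i=\big[q(\mu_i+\Sigma_i^{1/2}\,\cdot)\big],\qquad\Delta_{ij}=[\log\phi_j-\log\phi_i]_i .
\]
These quantities are invariant under affine changes of variables.

\begin{lemma}\label{lem:frames}
Assume $\Delta_{ij}\le1/2$. If $[q]_i\le1$, then $[q]_j\le2[q]_i$. If $[q]_j\le1$, then $[q]_i\le2[q]_j$.
\end{lemma}

\subsection*{Proof of Proposition \ref{prop:approx}}

\emph{Step 1: the clusters and the atoms.} Let $\delta$ be a gap for the numbers $\Delta_{ij}$, $i\ne j$. By Lemma \ref{lem:frames}, $\Delta_{ij}\le\delta$ implies $\Delta_{ji}\le2\delta$. Similarly, $\Delta_{ij}\le\delta$ and $\Delta_{jl}\le\delta$ imply $\Delta_{il}\le3\delta$. Since $K\ge3$, the relation $\Delta_{ij}\le\delta$ is an equivalence relation. We call its classes clusters, and we choose a representative in each of them.

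Let $J$ be a cluster with representative $i$. For $j\in J$, we take the Taylor polynomial of degree $N$ of $\phi_j$ at $\mu_i$, and we multiply it by the indicator of the set $\{(x-\mu_i)^T\Sigma_i^{-1}(x-\mu_i)\le N/5\}$. The result has the form $c_j\gamma_j$, where $c_j=\phi_j(\mu_i)$ and $\gamma_j$ is an atom of order $N$. Put
\[
f=\sum_{j=1}^ka_j\phi_j,\qquad f_J=\sum_{j\in J}a_j\phi_j,\qquad\tilde f_J=\sum_{j\in J}a_jc_j\gamma_j .
\]
There are at most $k$ clusters, so it suffices to prove
\begin{equation}\label{eq:goal}
\|f_J-\tilde f_J\|_s\le\exp\big((kd)^C-N/20\big)\,\|f\|_s .
\end{equation}
This inequality is invariant under affine changes of variables, and we assume $\mu_i=0$ and $\Sigma_i=I$. With $q_j=\log\phi_j-\log\phi_i$, we write
\[
F=f/\phi_i=\sum_{j=1}^ka_je^{q_j},\qquad g=f_J/\phi_i=\sum_{j\in J}a_je^{q_j}.
\]
We have $[q_j]\le\delta$ for $j\in J$, and $[q_j]>K\delta$ otherwise.

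\medskip\noindent\emph{Step 2: the error inside the cluster.} For a unit vector $u$, let $M_u(t)=\max_{|z|\le t}|g(zu)|$, where $z$ is complex. Lemma \ref{lem:double}, applied to $z\mapsto g(tzu)$, gives
\[
M_u(2t)\le\exp\big(C(k^5+\delta t+\delta^2t^2)\big)M_u(t).
\]
We multiply these inequalities for $t=1,2,4,\dots$ and sum the geometric series in the exponent. If the universal constant $\delta_0$ is small enough, we obtain
\begin{equation}\label{eq:growth}
M_u(2t)\le(2+4t)^{Ck^5}e^{t^2/8}M_u(1)\qquad\text{for all }t\ge0 .
\end{equation}

If $t^2\le N/5$, Cauchy's estimate for $z\mapsto e^{-z^2/2}g(zu)$ on the disc of radius $2t$ gives
\[
|f_J(tu)-\tilde f_J(tu)|\le2^{-N}e^{2t^2}M_u(2t).
\]
If $t^2>N/5$, then $\tilde f_J(tu)=0$ and the error is at most $e^{-t^2/2}M_u(2t)$. In both cases,
\[
|f_J(tu)-\tilde f_J(tu)|\le e^{-N/20}e^{-t^2/4}M_u(2t).
\]
We insert (\ref{eq:growth}) and integrate in polar coordinates. The integral of $(2+4t)^{Ck^5s}e^{-st^2/8}t^{d-1}$ over $(0,\infty)$ is at most $\exp((kd)^C)$. Hence
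\begin{equation}\label{eq:polar}
\|f_J-\tilde f_J\|_s\le\exp\big((kd)^C-N/20\big)\Big(\int_{|u|=1}M_u(1)^s\,du\Big)^{1/s},
\end{equation}
where $du$ is the surface measure.

Since $4\delta+16\delta^2\le1$, Proposition \ref{prop:line} applies to $z\mapsto g(4zu)$, with no large exponents and $\tau=1/4$. It gives $M_u(1)\le4^\beta\int_1^2|g(tu)|\,dt$. By Jensen's inequality, and because $t^{d-1}\ge1$ on $[1,2]$,
\begin{equation}\label{eq:local}
\Big(\int_{|u|=1}M_u(1)^s\,du\Big)^{1/s}\le4^\beta\,\|g\|_{L_s(\B_2)} .
\end{equation}

\medskip\noindent\emph{Step 3: cancellation with the other clusters.} Let $v$ be given by Lemma \ref{lem:dir}(ii). For $y\in\B_2$, we apply Proposition \ref{prop:line} to $z\mapsto F(y+Rzv)$ with $\tau=1/R$. This gives
\[
|g(y)|\le R^\beta\int_1^2|F(y+tv)|\,dt .
\]
By Minkowski's inequality, and since $\phi_i\ge e^{-8}$ on $\B_4$,
\begin{equation}\label{eq:between}
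\|g\|_{L_s(\B_2)}\le R^\beta\|F\|_{L_s(\B_4)}\le e^8R^\beta\|f\|_s .
\end{equation}
Inequalities (\ref{eq:polar}), (\ref{eq:local}), (\ref{eq:between}) and (\ref{eq:R}) together prove (\ref{eq:goal}). \qed

\section{Gaussian networks}

\subsection*{Proof of Theorem \ref{th:net}}

Put $\eps=e^{-T}/n$. We construct a class $\mathcal H$ of subsets of $\B_1$, with VC dimension at most $V=CkD\log(2kd(T+\log n))$, such that for every $f\in\mathcal N_k$ there are $A^-,A^+\in\mathcal H$ with
\begin{equation}\label{eq:bracket}
A^-\subset\{x\in\B_1:f(x)>0\}\subset A^+,\qquad\mathrm{vol}(A^+\setminus A^-)\le\eps .
\end{equation}
The class will contain the empty set, so we may assume that $f=\sum_ja_je^{Q_j}$ is not identically zero.

\medskip\noindent\emph{Step 1: the clusters.} Let $\delta$ be a gap for the numbers $[Q_i-Q_j]$, $i\ne j$. By subadditivity, $[Q_i-Q_j]\le\delta$ is an equivalence relation. We discard the clusters whose sum vanishes identically. In each remaining cluster we factor out a multiple of one of its exponentials. This gives
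\[
f=\sum_Je^{\overline Q_J}g_J,\qquad g_J=\sum_{j\in J}b_je^{q_j},\qquad\max_{\B_1}|g_J|=1,
\]
where $\overline Q_J,q_j\in\cV$, $q_j(0)=0$ and $[q_j]\le\delta$. Let $\overline Q=\max_J\overline Q_J$.

\medskip\noindent\emph{Step 2: strong cancellation is rare.} Put
\[
\ell=\frac{\eps}{20k\,2^d},\qquad\ell'=\frac{\ell}{40k^4},\qquad\tau=\frac{\ell'}R,\qquad\lambda=\tau^\beta .
\]
By (\ref{eq:R}), $\log(1/\lambda)\le(kd)^C\log(2/\eps)$. Fix a cluster $J$ and let $F=fe^{-\overline Q_J}$. Let $v$ be the direction given by Lemma \ref{lem:dir}(ii) for the exponents of $F$. Let $I$ be a chord of $\B_1$ and put $m_I=\max_I|g_J|$. Suppose either that $H=F$ and $I$ is parallel to $v$, or that $H=g_J$ and $I$ is arbitrary. We claim that the set
\[
Z=\{x\in I:\ |H(x)|<\lambda m_I\}
\]
has length at most $\ell$.

If $Z$ is nonempty, then $m_I>0$ and neither of the functions $H\pm\lambda m_I$ vanishes identically on $I$. By Lemma \ref{lem:double}, $Z$ is then a union of at most $6(k+1)^4+1\le40k^4$ intervals. If its length exceeded $\ell$, it would contain a segment $\{y+tu:\ell'\le t\le2\ell'\}$, where $u$ is the direction of $I$ and $y\in\B_2$. The whole chord lies within distance $3\le R$ of $y$. By Lemma \ref{lem:dir}, Proposition \ref{prop:line} applies to $z\mapsto H(y+Rzu)$. It would give $m_I\le\tau^{-\beta}\cdot\tau\lambda m_I=\tau m_I$, which is impossible. This proves the claim.

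In every dimension, the unit ball has volume at most 6 and the unit sphere has area at most 34. By Fubini's theorem along $v$, the set $\{x\in\B_1:|F(x)|<\lambda|g_J(x)|\}$ has volume at most $6\ell$. By polar coordinates around a point of $\B_1$ where $|g_J|=1$, the set $\{x\in\B_1:|g_J(x)|<\lambda\}$ has volume at most $34\cdot2^{d-1}\ell$. Taking the union over the clusters, we obtain
\begin{equation}\label{eq:small}
\mathrm{vol}\big\{x\in\B_1:\ |f(x)|e^{-\overline Q(x)}<\lambda^2\big\}\le\eps .
\end{equation}

\medskip\noindent\emph{Step 3: the brackets.} Let $T_N$ denote the Taylor polynomial of degree $N$ at the origin. For a unit vector $u$, Proposition \ref{prop:line} applied to $z\mapsto g_J(2zu)$, on the interval $[1/4,1/2]$, shows that $|g_J(zu)|\le4^\beta$ for $|z|\le2$. Hence $|g_J-T_Ng_J|\le2^{-N}4^\beta$ on $\B_1$. For $t\le0$, put
\[
e_N(t)=\one\{t\ge-N/10\}\sum_{i=0}^Nt^i/i! ,
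\]
so that $|e_N(t)-e^t|\le e^{-N/10}$ by Taylor's formula. The function
\[
\tilde f=\sum_Je_N(\overline Q_J-\overline Q)\,T_Ng_J
\]
then satisfies, on $\B_1$,
\[
|fe^{-\overline Q}-\tilde f|\le k\big(e^{-N/10}+2^{1-N}4^\beta\big)\le\lambda^2/3,
\]
provided that $N=\lceil(kd)^C\log(2/\eps)\rceil$ with $C$ large enough. This value of $N$ does not depend on $f$. By (\ref{eq:small}), the subsets $A^-=\{\tilde f>\lambda^2/3\}$ and $A^+=\{\tilde f>-\lambda^2/3\}$ of $\B_1$ satisfy (\ref{eq:bracket}). Both belong to the class $\mathcal H$ of the sets
\[
\Big\{x\in\B_1:\ \sum_{j=1}^kb_j\,e_N\big(\overline Q_j(x)-\max_i\overline Q_i(x)\big)\,(T_Ne^{q_j})(x)>t\Big\},
\]
where $b_j,t\in\R$, $\overline Q_j,q_j\in\cV$ and $q_j(0)=0$. Indeed, we take $\overline Q_j=\overline Q_J$ for $j\in J$. A discarded index receives $b_j=0$ and any of the $\overline Q_J$.

The class $\mathcal H$ has at most $4kD$ parameters. For fixed $x$, the maximum and the indicators are determined by the signs of the $2k^2$ affine functions $\overline Q_j(x)-\overline Q_i(x)$ and $\overline Q_j(x)-\overline Q_i(x)+N/10$ of the parameters. What remains is a polynomial inequality of degree at most $2N+1$. Lemma \ref{lem:count} gives the announced bound $V$.

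\medskip\noindent\emph{Step 4: conclusion.} For $A,A'\in\mathcal H$, let $E(A,A')=(A\times\{0\})\cup((\B_1\setminus A')\times\{1\})$. These sets form a class of VC dimension at most $2V$. By the VC and bounded difference inequalities \cite[Chapters 2--4]{DL}, with probability at least $1-e^{-\xi}$, all their empirical frequencies are within $C\sqrt{(V+\xi)/n}$ of their probabilities. The set of pairs misclassified by $f$ contains $E(A^-,A^+)$ and is contained in $E(A^+,A^-)$. The probabilities of these two sets differ by at most $e^T\eps=1/n$, and the theorem follows. \qed

\section{Lemmas}

\subsection*{Proof of Lemma \ref{lem:count}}

We use Warren's bound in the form of \cite[Corollary 2.1]{GJ}: if $p\ge W$, then $p$ polynomials of degree at most $E$ in $W$ variables take at most $(8eEp/W)^W$ sign vectors in $\{-1,0,1\}^p$. Suppose that $p\ge W$ points are shattered. The $pM$ polynomials attached to them divide $\R^W$ into at most $(8eEpM/W)^W$ sets. On each of these, at most $(8eEp/W)^W$ membership patterns occur. Hence $2^{p/W}\le(8eEMp/W)^2$, which implies $p\le CW\log(2ME)$. \qed

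\subsection*{Proof of Lemma \ref{lem:double}}

Assume $G\not\equiv0$. We write $G$ as a combination, with nonzero real coefficients, of linearly independent functions $u_j=P_je^{Q_j}$, $1\le j\le l$, where $l\le m$. Then
\[
W_j=\Wr(u_1,\dots,u_j)=A_je^{Q_1+\dots+Q_j},
\]
where $A_j$ is a nonzero polynomial of degree at most $2m^2$. We put $W_0=A_0=1$ and
\[
w_j=\frac{W_j}{W_{j-1}},\qquad h_j=\frac{w_j'}{w_j}=Q_j'+\frac{A_j'}{A_j}-\frac{A_{j-1}'}{A_{j-1}} .
\]
The Frobenius factorization states that
\[
(\partial-h_j)\cdots(\partial-h_1)v=\Wr(u_1,\dots,u_j,v)/W_j .
\]
It follows by induction, since both sides are monic operators of order $j$ that annihilate $u_1,\dots,u_j$. Define
\begin{equation}\label{eq:system}
G_0=G,\qquad G_j=G_{j-1}'-h_jG_{j-1}=w_j(G_{j-1}/w_j)' .
\end{equation}
Then $G_l=0$, and $G_{l-1}$ is a nonzero multiple of $w_l$.

Let $Z$ be the set of zeros of the $A_j$. It has at most $2m^3$ points. On a real interval that avoids $Z$, the function $G_{l-1}$ does not vanish, so $G$ has at most $l-1$ zeros there by Rolle's theorem. The number of real zeros of $G$ is therefore at most $(2m^3+1)(m-1)+2m^3\le3m^4$.

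Let $\eta=1/(20m^3)$. Since $2m^3\cdot2\eta<1/2$, there are $\varrho\in[2,3]$ and $y\in[-1/4,1/4]$ such that the circle $|z|=\varrho$ and the line $\operatorname{Im}z=y$ are at distance at least $\eta$ from $Z$. At every point of the disc $|z|\le3$ that is at distance at least $\eta/2$ from $Z$, we have
\[
|h_j|\le H:=3\omega+160m^5 .
\]
We apply Cauchy's estimate to (\ref{eq:system}) on the discs with center $iy$ and radii $\frac\eta2(1-j/m)$. Since $2m/\eta\le H$, this gives
\[
\max_{j<l}|G_j(iy)|\le(2H)^mM_G(1)\le m!\,e^{2H}M_G(1)\le e^{3H}M_G(1).
\]
Every point of the circle can be reached from $iy$ by following first the line and then the circle, along a path of length at most 13. On this path, (\ref{eq:system}) is a linear differential system for $(G_0,\dots,G_{l-1})$ whose matrix has absolute row sums at most $H+1$. Gronwall's inequality and the maximum principle yield
\[
M_G(2)\le M_G(\varrho)\le e^{13(H+1)+3H}M_G(1).\qed
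\]

\subsection*{Proof of Lemma \ref{lem:real}}

By Hadamard's three circles theorem, the ratio $M_G(2t)/M_G(t)$ is nondecreasing in $t$. It is thus at most $e^\nu$ for $t\le1$. In particular,
\[
M_G(4\tau)\le e^\nu M_G(3\tau),\qquad M_G(2)\le\tau^{-C\nu}M_G(3\tau).
\]
Let $S=\max_{[\tau,2\tau]}|G|$. Let $\theta>0$ be the minimum, over $|z|=3$, of the harmonic measure of $[1,2]$ in the domain $\{|z|<4\}\setminus[1,2]$. It is a universal constant. The two-constants theorem \cite[Section 4.3]{Ran} gives $M_G(3\tau)\le S^\theta M_G(4\tau)^{1-\theta}$. Hence $M_G(3\tau)\le e^{\nu/\theta}S$, and so $S\ge\tau^{C\nu}M_G(2)$. By Cauchy's estimate, $|G'|\le e^{\nu/\theta}S/\tau$ on $[\tau,2\tau]$. Therefore $|G|\ge S/2$ on any subinterval of length $\tau e^{-\nu/\theta}/2$ that contains a point where $|G|=S$. \qed

\subsection*{Proof of Lemma \ref{lem:dir}}

Write $\alpha_j=\nabla q_j(0)$ and $B_j=\nabla^2q_j$. Then
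\[
M_{Q_j'}(1)=R\,|\langle\alpha_j+B_jy,v\rangle|+R^2|v^TB_jv| .
\]
If $[q_j]\le\delta$, this is at most $R\delta+2R\delta^2+R^2\delta^2=3/4+\delta\le1$, which proves (i).

For (ii), let $Z$ be a standard normal vector and let $\eta=1/(64k^2)$. Each of the events
\[
|\langle\alpha_j,Z\rangle|<\eta|\alpha_j|,\qquad|Z^TB_jZ|<\eta\|B_j\|
\]
has probability at most $2\sqrt\eta=1/(4k)$. This is clear for the first one. For the second, we diagonalize $B_j$ and condition on all coordinates but one whose eigenvalue has modulus $\|B_j\|$. The bound follows because $\{t:|t^2-b|<\eta\}$ has length at most $2\sqrt{2\eta}$ for every $b$. Moreover, $|Z|^2>4d$ has probability at most $1/4$. Some nonzero value of $Z$ avoids all these events, and $v=Z/|Z|$ then satisfies
\[
|\langle\alpha_j,v\rangle|\ge\kappa|\alpha_j|,\qquad|v^TB_jv|\ge\kappa\|B_j\|\qquad\text{for all }j .
\]
Let $[q_j]>K\delta$, and put $a=R|\alpha_j|$, $b=R^2\|B_j\|$ and $M=M_{Q_j'}(1)$. We have $a+\sqrt b>K/2$, so $\max(a,b)\ge K/4$. Since $|y|\le R$, we also have $M\ge\kappa b$ and $M\ge\kappa a-b$. These two inequalities imply $\max(a,b)\le2M/\kappa^2$. Hence $M\ge\kappa^2K/8=\Lambda$. \qed

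\subsection*{Proof of Lemma \ref{lem:frames}}

By affine invariance, we assume $\mu_i=0$ and $\Sigma_i=I$. Then
\[
\Delta_{ij}=|\Sigma_j^{-1}\mu_j|+\|I-\Sigma_j^{-1}\|^{1/2}\le1/2 .
\]
Hence the eigenvalues of $\Sigma_j$ lie in $[4/5,4/3]$, and $|\mu_j|\le2/3$. Let $B=\nabla^2q$ and $t=|\nabla q(\mu_j)|+\|B\|^{1/2}$. We have
\[
\sqrt{4/5}\;t\le[q]_j\le\sqrt{4/3}\;t,\qquad\big|t-[q]_i\big|\le\tfrac23\|B\| .
\]
If $[q]_i\le1$, then $\|B\|\le[q]_i$, and so $[q]_j\le\frac53\sqrt{4/3}\,[q]_i\le2[q]_i$. If $[q]_j\le1$, then $\|B\|\le\frac54[q]_j$, and so $[q]_i\le(\sqrt{5/4}+\frac56)[q]_j\le2[q]_j$. \qed

\end{document}
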